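\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator*{\Res}{Res}

\title{Generalized topological recursion via commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof that generalized topological recursion produces symmetric differentials and reduces to the recursion of Chekhov--Eynard--Orantin at every nondegenerate key point. The theory of $x-y$ duality is not needed: both statements, as well as all higher loop equations, follow from one residue of a product of two vertex operators.
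\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Two kinds of topological recursion}

The recursion of Chekhov, Eynard, and Orantin (CEO) \cite{CEO,EO} builds multi-differentials $\omega^{(g)}_n$ on a curve $\Sigma$ out of two functions $x,y$ and a bi-differential $B$. In its standard form it requires the critical points of $x$ to be simple and $y$ to be a local coordinate at each of them. There are extensions to higher ramification \cite{BE,BBCCN} and to poles of $y$ \cite{CN}.

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin \cite{gTR} introduced \emph{generalized topological recursion}, which makes sense for arbitrary meromorphic $dx$ and $dy$. Their formula bears little resemblance to the CEO one: it is not quadratic, it uses no deck transformations, and it contains derivatives of all orders. Their main theorem \cite[Theorem~2.15]{gTR} says that the two recursions nevertheless agree under the standard assumptions. It is accompanied by the statement that the new differentials are always symmetric \cite[Proposition~2.14]{gTR}. We reprove both results in full generality.

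\subsection{The proof through \texorpdfstring{$x-y$}{x-y} duality}

The only proof known to us is the original one. It uses the $x-y$ dual differentials, defined by a sum over graphs with multiedges, and a two-index family of mixed differentials that interpolates between the two systems. The recursion is first restated as regularity of the dual differentials, and symmetry is deduced from the graph sum. A parametric version of the inverse transformation then gives the loop equations. These steps rest on \cite{xy}, which establishes the graph formula for the mixed differentials, their regularity on the diagonals, and the inversion identities; see \cite[Section~1.7]{xy} for a summary.

\subsection{A direct approach and its sources}

We use no dual or mixed differentials, no graphs, and no inversion formula. The argument has three steps.
\begin{itemize}
\item The recursion is a system $H_aZ=0$, where the operators $H_a=\partial/\partial t_a+O(\hbar)$ are residues of a vertex operator at the key points.
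\item The $H_a$ commute, so $Z$ exists and is unique up to a factor. Its existence gives the symmetry.
\item The operator of a loop equation commutes with the $H_a$ modulo earlier loop equations. By uniqueness $Z$ is its eigenvector, and one more commutator shows that the eigenvalue is zero.
\end{itemize}

The tools have earlier sources. The vertex operator and its commutation relation are a form of the bosonic realization of $\widehat{\mathfrak{gl}}_\infty$ \cite{MJD}. Its connection with the differentials $\cW_n$ below, expanded at a regular point, is the origin of the formulas of \cite{xy}. Deducing symmetry from the compatibility of differential constraints is the idea of Airy structures \cite{KS}, used for higher ramification in \cite{BBCCN}; Lemma~\ref{lem:Z} is a commutative version of the Kontsevich--Soibelman theorem. Generating $W$-constraints and removing their constants by commutators goes back to two-dimensional gravity \cite{Goe,FKN}, and related Ward identities on a spectral curve appear in \cite{ADKMV}. The final passage from loop equations to the CEO formula is standard \cite{BEO,BS}. Our contribution is to recognize generalized topological recursion as a commuting system and to derive the loop equations from it directly. Everything we use is proved below.

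\subsection{Organization of the paper}

Section~\ref{sec:def} recalls the two recursions and states the results. Section~\ref{sec:op} constructs the commuting operators and proves symmetry. Section~\ref{sec:loop} proves the loop equations and the comparison theorem. The further results of \cite{gTR}, such as the $x-y$ swap theorem and KP integrability, are not treated here.

\subsection{Notation}
\begin{itemize}
\item We write $\set n=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$, and $[u^r]$ takes the coefficient of $u^r$.
\item We put $\cS(u)=\frac2u\sinh\frac u2$, $\partial_xf=df/dx$, and $d\frac1{dy}\,\eta=d(\eta/dy)$.
\item We put $B_x(z,w)=dx(z)\,dx(w)/(x(z)-x(w))^2$.
\item $\Res$ stands for the sum of the residues at the key points.
\item The variable $\hbar$ is formal, and all identities are read order by order in it.
\end{itemize}

\section{The two recursions}\label{sec:def}

\subsection{Generalized topological recursion}

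The initial data are a smooth complex curve $\Sigma$, not necessarily compact; nonzero meromorphic differentials $dx,dy$; a symmetric bi-differential $B$ whose only singularity is a double pole on the diagonal with bi-residue $1$; and a finite set $\cP\subset\Sigma$ of \emph{key points}. In \cite{gTR} the key points are chosen among the so-called special points, but we do not need this restriction.

The differentials are collected into the series
\begin{equation}\label{eq:genus}
\omega_n=\sum_{g\ge0,\ (g,n)\ne(0,1)}\hbar^{2g-2+n}\omega^{(g)}_n .
\end{equation}
For a $1$-form $\eta$ put
\[
D\eta=D_{z,u}\,\eta=u\hbar\,\cS(u\hbar\partial_x)\frac{\eta}{dx}=\int_{x(z)-u\hbar/2}^{x(z)+u\hbar/2}\eta .
\]
Let $D^{\otimes k}$ apply $D_{z,u}$ to each of the first $k$ arguments of a multi-differential. Define
\begin{align}
\cT_n(z,u;z_{\set n})&=\sum_{k\ge1}\frac{1}{k!}D^{\otimes k}\bigl(\omega_{k+n}-\delta_{n,0}\delta_{k,2}B_x\bigr)+\delta_{n,0}\,u\bigl(\cS(u\hbar\partial_x)-1\bigr)y,\label{eq:T}\\
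\cW_n(z,u;z_{\set n})&=\frac{dx}{u\hbar}\,e^{\cT_0}\sum_{\pi}\prod_{I\in\pi}\cT_{|I|}(z,u;z_I),\label{eq:W}
\end{align}
where $\pi$ runs over the set partitions of $\set n$. These expressions depend on $x,y$ only through $dx,dy$. Three properties can be read off the formulas.
\begin{enumerate}
\item[(i)] Apart from the term $\delta_{n,0}\,dx/(u\hbar)$, $\cW_n$ is a power series in $\hbar$ with coefficients polynomial in $u$, and $[u^0]\cW_n=\omega_{n+1}$.
\item[(ii)] For $r\ge1$ every term of $[u^r]\cW_n$ carries a positive power of $\hbar$, in addition to the powers contained in the $\omega$'s.
\item[(iii)] If the $\omega$'s have the form \eqref{eq:genus}, then $\cW_n=\sum_{g\ge0}\hbar^{2g-1+n}\cW_n^{(g)}$.
\end{enumerate}

\begin{definition}[{\cite[Definition~2.8]{gTR}, summed over $g$}]
\emph{Generalized topological recursion} is the system of equations, for $n\ge0$,
\begin{align}
\omega_{n+1}(w,z_{\set n})&=\delta_{n,1}B(w,z_1)+\Res_z\ \bar\omega_{n+1}(z,z_{\set n})\int^zB(\cdot,w),\label{eq:rec}\\
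\bar\omega_{n+1}(z,z_{\set n})&=-\sum_{r\ge1}\bigl(-d\tfrac1{dy}\bigr)^r[u^r]\,\cW_n(z,u;z_{\set n}).\label{eq:bar}
\end{align}
We write $\bar\omega^{(g)}_{n+1}=[\hbar^{2g-1+n}]\,\bar\omega_{n+1}$.
\end{definition}

The form $\bar\omega_{n+1}$ is exact in $z$, so the constants of integration do not matter. By (ii), the equations determine each order in $\hbar$ from the preceding ones. Hence they have at most one solution in power series in $\hbar$. By (iii) and induction, such a solution has the form \eqref{eq:genus}.

\subsection{CEO topological recursion}

Call $q\in\cP$ \emph{nondegenerate} if $dx$ has a simple zero at $q$ and $dy$ is holomorphic and nonzero at $q$. Let $\sigma$ be the deck transformation of $x$ near such a point. For $2g-1+n>0$ put
\begin{align}
R(z,w)&=\omega^{(g-1)}_{n+2}(z,w,z_{\set n})+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=\set n\\ (g_i,|I_i|)\ne(0,0)}}\omega^{(g_1)}_{|I_1|+1}(z,z_{I_1})\,\omega^{(g_2)}_{|I_2|+1}(w,z_{I_2}),\label{eq:R}\\
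\bar\omega^{(g),\mathrm{CEO}}_{n+1}&=\frac{R(z,\sigma z)}{(y(z)-y(\sigma z))\,dx(z)}.\label{eq:CEO}
\end{align}
In the \emph{standard setup}, $\cP$ is the set of zeros of $dx$ and all its points are nondegenerate. The CEO recursion is then \eqref{eq:rec} with \eqref{eq:CEO} in place of $\bar\omega^{(g)}_{n+1}$.

\subsection{Statements}

\begin{proposition}\label{prop:sym}
For any initial data, generalized topological recursion produces symmetric differentials.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\omega^{(g)}_n$ be the differentials of generalized topological recursion.
\begin{itemize}
\item Let $q\in\cP$ be nondegenerate, the other key points being arbitrary. Then, for $2g-1+n>0$, the difference $\bar\omega^{(g)}_{n+1}-\bar\omega^{(g),\mathrm{CEO}}_{n+1}$ is holomorphic at $z=q$.
\item In the standard setup the $\omega^{(g)}_n$ are the differentials of the CEO recursion.
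\end{itemize}
\end{theorem}

The proposition is proved in Section~\ref{sec:sym} and the theorem in Section~\ref{sec:comparison}.

\section{Commuting operators and symmetry}\label{sec:op}

\subsection{The vertex operator}

Choose disjoint coordinate discs centered at the key points, so small that $dx$ and $dy$ have no zeros or poles in them except at the centers. For $a=(q,k)$ with $q\in\cP$ and $k\ge1$, let $e_a$ be the $k$-th power of the coordinate on the disc of $q$, and zero on the other discs. Taylor expansion in $z$ at the centers gives
\[
B(z,w)=\sum_a de_a(z)\,\xi_a(w).
\]
Here $\xi_{(q,k)}$ is a meromorphic $1$-form on $\Sigma$ whose only pole is at $q$, with principal part $w^{-k-1}dw$. Thus $\Res e_a\xi_b=\delta_{ab}$. For a form $\eta$ without residues at the key points,
\begin{equation}\label{eq:proj}
\Res_z\ \eta(z)\int^zB(\cdot,w)=\sum_a\xi_a(w)\Res e_a\eta ,
\end{equation}
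and this form has the same principal parts as $\eta$ at the key points.

Let $\cF=\C[t][[\hbar]]$, where $t=(t_a)$ and $\partial_a=\partial/\partial t_a$. Put
\[
J_+(z)=\sum_a de_a(z)\,t_a,\qquad J_-(z)=\sum_a\xi_a(z)\,\partial_a,\qquad J=J_++J_-,
\]
and define the vertex operator
\begin{equation}\label{eq:V}
V(z,u)=\frac{dx}{u\hbar}\,e^{c}\,e^{DJ_+}e^{DJ_-},\qquad c=u\bigl(\cS(u\hbar\partial_x)-1\bigr)y+\tfrac12D^{\otimes2}(B-B_x).
\end{equation}
We have $V=dx/(u\hbar)+J+O(\hbar)$ and $[u^0]V=J$. At each order in $\hbar$, the operator $V-dx/(u\hbar)$ sends a polynomial in $t$ to a polynomial in $u$ whose coefficients are, at each key point, Laurent series in $z$ over $\C[t]$.

For $Y\in\cF$ write $\langle Y\rangle_n=J_-(z_1)\cdots J_-(z_n)\,Y|_{t=0}$. This is a \emph{symmetric} $n$-differential on $\Sigma^n$ with no poles on the diagonals.

\begin{lemma}\label{lem:dict}
Let $Z=e^F$ with $F\in\hbar\cF$, and put $\omega_n=\langle F\rangle_n+\delta_{n,2}B$. Then, as Laurent series in $z$ at the key points,
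\[
\cW_n(z,u;z_{\set n})=\bigl\langle (V(z,u)Z)/Z\bigr\rangle_n .
\]
\end{lemma}

\begin{proof}
The operator $e^{DJ_-}$ is a shift of the variables $t$, so
\[
\frac{VZ}{Z}=\frac{dx}{u\hbar}\,e^T,\qquad T=c+DJ_++(e^{DJ_-}-1)F .
\]
We have $\langle T\rangle_n=\cT_n$. Indeed, the last summand gives the terms of \eqref{eq:T} that come from $F$. The remaining terms are $\langle c\rangle_0=c$ and $\langle DJ_+\rangle_1=DB(\cdot,z_1)$. The $J_-(z_i)$ are commuting derivations, so the chain rule applied to $e^T$ gives \eqref{eq:W}.
\end{proof}

\subsection{Product of two vertex operators}

The commutator $[J_-(z),J_+(w)]$ is the expansion of $B(z,w)$ in $w$. Moving the derivatives to the right, we get
\begin{equation}\label{eq:wick}
V(z,u)V(w,v)=e^{D_{z,u}D_{w,v}B}\;{:}V(z,u)V(w,v){:}\,,
\end{equation}
where the colons mean that all $J_-$ stand to the right of all $J_+$. The right-hand side is invariant under $(z,u)\leftrightarrow(w,v)$. At each order in $\hbar$, its matrix elements in the basis of monomials are meromorphic on the product of the discs, with poles only at the centers and on the diagonal. We use the same notation for this meromorphic continuation.

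On one disc, the two orders of the product are its expansions in $|w|<|z|$ and in $|z|<|w|$. On two different discs they coincide. Moving one contour across the other therefore gives
\begin{equation}\label{eq:contour}
\Bigl[\Res_z f_1V(z,u),\ \Res_w f_2V(w,v)\Bigr]=\Res_w\ \res_{z=w}f_1(z)f_2(w)V(z,u)V(w,v)
\end{equation}
for functions $f_1,f_2$ on the discs that have at most poles at the centers.

The next lemma is the central computation. In it $u,v$ are complex numbers with $uv(u+v)\neq0$, and $y$ is any local primitive of $dy$.

\begin{lemma}\label{lem:ope}
Put $E(z,u)=e^{uy}V(z,u)/dx$. For $w$ in a punctured disc,
\[
\res_{z=w}E(z,u)E(w,v)\,dx(z)=2\sinh\bigl(\tfrac{u\hbar}2\partial_x\bigr)E(w,u+v).
\]
\end{lemma}

\begin{proof}
Use $x$ as a coordinate near $w$, and write $x=x(w)$ and $x(z)=x+s$. For a sum $\gamma$ of intervals whose lengths are multiples of $\hbar$, put
\[
N(\gamma)=\exp\Bigl(\frac1\hbar\int_\gamma y\,dx+\frac12\int_\gamma\!\int_\gamma(B-B_x)\Bigr)\,e^{\int_\gamma J_+}e^{\int_\gamma J_-},
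\]
with all integrals expanded in $\hbar$. Then $E(z,u)=N(\gamma_1)/(u\hbar)$ and $E(w,v)=N(\gamma_2)/(v\hbar)$ for
\[
\gamma_1=\bigl[x+s-\tfrac{u\hbar}2,\ x+s+\tfrac{u\hbar}2\bigr],\qquad \gamma_2=\bigl[x-\tfrac{v\hbar}2,\ x+\tfrac{v\hbar}2\bigr].
\]
Put $\Phi(s)=N(\gamma_1+\gamma_2)$ and $\kappa=(u+v)\hbar/2$. Since $B-B_x$ is regular near $(w,w)$, the function $\Phi$ is holomorphic at $s=0$. By \eqref{eq:wick}, $N(\gamma_1)N(\gamma_2)$ is $\Phi(s)$ multiplied by
\[
\exp\int_{\gamma_1}\!\int_{\gamma_2}B_x=\frac{s^2-(u-v)^2\hbar^2/4}{s^2-(u+v)^2\hbar^2/4}=1+\frac{uv\hbar^2}{s^2-\kappa^2}.
\]
So the residue in question, taken after expansion in $\hbar$, equals
\[
\res_{s=0}\frac{\Phi(s)\,ds}{s^2-\kappa^2}=\frac{\Phi(\kappa)-\Phi(-\kappa)}{2\kappa}.
\]
For $s=\pm\kappa$ the two intervals join end to end into one interval of length $(u+v)\hbar=2\kappa$ centered at $x\pm u\hbar/2$. Hence $\Phi(\pm\kappa)=2\kappa\,e^{\pm u\hbar\partial_x/2}E(w,u+v)$.
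\end{proof}

\subsection{The commuting system}

For a function $f$ holomorphic on the discs, define an operator on $\cF$ by
\[
H_f=\Res\sum_{r\ge0}(\partial_y^rf)\,[u^r]V(z,u).
\]
Put $H_a=H_{e_a}$. Then $H_a=\Res e_aJ+O(\hbar)=\partial_a+O(\hbar)$.

\begin{lemma}\label{lem:comm}
The operators $H_f$ commute with one another.
\end{lemma}

\begin{proof}
By \eqref{eq:contour}, $[H_{f_1},H_{f_2}]=\Res\beta(f_1,f_2)$, where
\[
\beta(f_1,f_2)=\res_{z=w}\sum_{i,j\ge0}\partial_y^if_1(z)\,\partial_y^jf_2(w)\,[u^iv^j]V(z,u)V(w,v).
\]
At each order in $\hbar$ this is a bidifferential operator in $f_1,f_2$. It is therefore determined by its values on the locally defined exponentials $e^{uy},e^{vy}$. The terms of $V(z,u)V(w,v)$ containing $u^{-1}$ or $v^{-1}$ have no pole on the diagonal, so Lemma~\ref{lem:ope} gives
\[
\beta(e^{uy},e^{vy})=2\sinh\bigl(\tfrac{u\hbar}2\partial_x\bigr)E(w,u+v)\,dx
=u\,e^{(u+v)y}dy+d\Bigl(e^{(u+v)y}\sum_{i,j\ge0}\Pi_{ij}u^iv^j\Bigr).
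\]
To see the second equality, note that the only term of $e^{-(u+v)y}E(w,u+v)$ not polynomial in $u,v$ is $1/((u+v)\hbar)$. The first application of $\partial_x$ cancels this denominator. The linear term of $\sinh$ applied to this part of $E$ gives $u\,e^{(u+v)y}dy$, and all the other terms have a derivative to spare.

The sum over $i,j$ is finite at each order in $\hbar$. The $\Pi_{ij}$ involve $x,y$ only through $dx,dy$, so they are single-valued and meromorphic on the discs. It follows that
\[
\beta(f_1,f_2)=f_2\,df_1+d\Bigl(\sum_{i,j}\Pi_{ij}\,\partial_y^if_1\,\partial_y^jf_2\Bigr).
\]
The first summand is holomorphic and the second is exact, so $\Res\beta(f_1,f_2)=0$.
\end{proof}

\begin{lemma}\label{lem:Z}
There is $Z=1+O(\hbar)$ in $\cF$ with $H_aZ=0$ for all $a$. Every solution of these equations in $\cF$ is a $\C[[\hbar]]$-multiple of $Z$.
\end{lemma}

\begin{proof}
Suppose that $H_aY=\hbar^mQ_a+O(\hbar^{m+1})$ for all $a$, with $Q_a\in\C[t]$. This holds for $Y=1$ and $m=1$. Only finitely many $Q_a$ are nonzero, since $[\hbar^m]VY$ has finite degree in $u$ and poles of finite order, while the order of vanishing of $\partial_y^re_{(q,k)}$ tends to infinity with $k$. The equality $[H_a,H_b]Y=0$ gives $\partial_aQ_b=\partial_bQ_a$. Thus $Q_a=\partial_aQ$ for some polynomial $Q$, and $H_a(Y-\hbar^mQ)=O(\hbar^{m+1})$. Iterating, we obtain $Z$.

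Given another solution, subtract a multiple of $Z$ so that it vanishes at $t=0$. If the result were nonzero, its lowest coefficient in $\hbar$ would be a nonzero polynomial that vanishes at $t=0$ and is killed by all $\partial_a$. This is impossible.
\end{proof}

\subsection{Symmetry of the differentials}\label{sec:sym}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Take $Z$ from Lemma~\ref{lem:Z} and put $\omega_n=\langle\log Z\rangle_n+\delta_{n,2}B$. These differentials are symmetric, so it suffices to check that they satisfy \eqref{eq:rec}. By Lemma~\ref{lem:dict} and integration by parts,
\[
0=\bigl\langle (H_aZ)/Z\bigr\rangle_n=\Res\sum_{r\ge0}(\partial_y^re_a)[u^r]\cW_n=\Res e_a\bigl(\omega_{n+1}-\bar\omega_{n+1}\bigr).
\]
In its first argument, $\omega_{n+1}-\delta_{n,1}B$ is a linear combination of the $\xi_a$, and $B(\cdot,z_1)$ is holomorphic at the key points. Therefore
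\[
\omega_{n+1}-\delta_{n,1}B=\sum_a\xi_a\Res e_a\,\omega_{n+1}=\sum_a\xi_a\Res e_a\,\bar\omega_{n+1}.
\]
By \eqref{eq:proj}, this is \eqref{eq:rec}.
\end{proof}

\section{Loop equations and comparison with the CEO recursion}\label{sec:loop}

\subsection{Loop equations}

From now on $\omega_n$ are the differentials of generalized topological recursion, and $Z$ is as in Lemma~\ref{lem:Z}. The following is \cite[Theorem~4.3]{gTR}, stated in terms of residues.

\begin{theorem}\label{thm:loop}
Let $q\in\cP$ be a point where $dx$ and $dy$ are holomorphic and $dy\ne0$. Then for all $k,n\ge0$,
\[
\res_{z=q}\,x^ke^{vy}\,\cW_n(z,v;z_{\set n})=0 .
\]
\end{theorem}

\begin{proof}
We may assume that $x(q)=y(q)=0$ and that $y$ is the chosen coordinate on the disc of $q$. For a polynomial $h$ put
\[
L_h(v)=\res_{z=q}h(x)\,e^{vy}V(z,v).
\]
The term $dx/(v\hbar)$ does not contribute. Thus $L_h(v)Y$ is polynomial in $v$ at each order in $\hbar$, for every $Y\in\cF$. By Lemma~\ref{lem:dict} it suffices to show that $L_{x^k}(v)Z=0$.

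Expanding $e^{uy}$ and using $\res_qJ=0$, we get
\begin{equation}\label{eq:L1}
L_1(u)=\sum_{m\ge1}\frac{u^m}{m!}H_{(q,m)} .
\end{equation}
Put $X=L_x(0)=\res_q xJ$. We have three commutation relations:
\begin{align}
[L_1(u),L_h(v)]&=-L_{h(x+u\hbar/2)-h(x-u\hbar/2)}(u+v),\label{eq:c1}\\
[H_{(q',m)},L_h(v)]&=0\qquad\text{for }q'\neq q,\label{eq:c2}\\
[X,L_h(v)]&=v\hbar\,L_h(v).\label{eq:c3}
\end{align}
The first follows from \eqref{eq:contour}, Lemma~\ref{lem:ope}, and integration by parts; it extends to all $u,v$ by polynomiality. The second is \eqref{eq:contour} for functions supported on different discs. For the third, note that $[X,J_-]=0$ and $[X,J_+]=dx$ near $q$. Since $D_{z,v}(dx)=v\hbar$, this gives $[X,V(z,v)]=v\hbar\,V(z,v)$.

We now use induction on $k$. The case $k=0$ is \eqref{eq:L1}. Let $k\ge1$. For $h=x^k$, the polynomial on the right of \eqref{eq:c1} has degree less than $k$ in $x$, so the right-hand side kills $Z$. Together with \eqref{eq:L1} and \eqref{eq:c2}, this shows that $H_aL_{x^k}(v)Z=0$ for all $a$. By Lemma~\ref{lem:Z},
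\[
L_{x^k}(v)Z=\lambda(v)Z,\qquad\lambda(v)\in\C[v][[\hbar]].
\]
The vector $Z$ is also an eigenvector of $X=L_x(0)$. For $k=1$ we have just proved this, and for $k>1$ it follows from the induction hypothesis. Hence $[X,L_{x^k}(v)]Z=0$, and \eqref{eq:c3} gives $v\hbar\,\lambda(v)=0$. So $\lambda=0$.
\end{proof}

\subsection{Comparison of the two recursions}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cO$ be the ring of holomorphic germs at the nondegenerate point $q$, and choose a coordinate $\zeta$ with $x=\zeta^2$. If a form $\eta$ satisfies $\res_qx^k\eta=0$ for all $k\ge0$, then $\eta/d\zeta$ contains no odd negative powers of $\zeta$. This means that $\eta(z)+\eta(\sigma z)\in\cO\,dx$.

Fix $(g,n)$ with $2g-1+n>0$. Write $\omega(z)=\omega^{(g)}_{n+1}(z,z_{\set n})$ and $\tilde R=R-\delta_{(g,n),(1,0)}B_x$, with $R$ as in \eqref{eq:R}. From \eqref{eq:T} and \eqref{eq:W},
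\[
e^{vy}\cW^{(g)}_n=\omega(z)+v\Bigl(y\,\omega(z)+\frac{\tilde R(z,z)}{2\,dx}\Bigr)+O(v^2).
\]
So Theorem~\ref{thm:loop} gives the linear and quadratic loop equations
\begin{align}
\omega(z)+\omega(\sigma z)&\in\cO\,dx,\label{eq:lin}\\
y(z)\omega(z)+y(\sigma z)\omega(\sigma z)+\frac{\tilde R(z,z)+\tilde R(\sigma z,\sigma z)}{2\,dx}&\in\cO\,dx.\label{eq:quad}
\end{align}
The first of them clearly holds for $\omega=B(\cdot,z_i)$ as well. We claim that
\begin{equation}\label{eq:trace}
\tilde R(z,z)+\tilde R(\sigma z,\sigma z)+2R(z,\sigma z)\in\cO\,(dx)^2 .
\end{equation}
Since $R$ is symmetric, the left-hand side is the restriction to $w=z$ of
\[
\sum_{i,j\in\{0,1\}}R(\sigma^iz,\sigma^jw)-2\delta_{(g,n),(1,0)}B_x(z,w).
\]
This bi-differential is holomorphic at $(q,q)$. For $(g,n)\ne(1,0)$, this follows from \eqref{eq:lin} for the differentials entering $R$, applied in both arguments with the help of Proposition~\ref{prop:sym}. For $(g,n)=(1,0)$ we have $R=B$, and it follows from
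\[
\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}-\frac{d\zeta_1d\zeta_2}{(\zeta_1+\zeta_2)^2}=B_x .
\]
The bi-differential is also $\sigma$-invariant in each argument, so it is divisible by $dx(z)\,dx(w)$. This proves \eqref{eq:trace}.

Subtract from \eqref{eq:quad} the expression \eqref{eq:lin} multiplied by $y(\sigma z)$ and the expression \eqref{eq:trace} divided by $2\,dx$. We obtain
\[
\bigl(y(z)-y(\sigma z)\bigr)\,\omega(z)-\frac{R(z,\sigma z)}{dx}\in\cO\,dx .
\]
Both $y(z)-y(\sigma z)$ and $dx$ have a simple zero at $q$. Dividing by the former, we see that $\omega-\bar\omega^{(g),\mathrm{CEO}}_{n+1}$ is holomorphic at $q$. So is $\omega-\bar\omega^{(g)}_{n+1}$, by \eqref{eq:rec} and \eqref{eq:proj}. This proves the first statement.

In the standard setup the first statement applies at every key point. A holomorphic summand does not change the residue in \eqref{eq:rec}, so the $\omega^{(g)}_n$ satisfy the CEO recursion. That recursion determines its solution, which proves the second statement.
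\end{proof}

\end{document}
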